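\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}

\title[Hamiltonian cycles and parity]{Hypergraphic polytopes: Hamiltonian cycles and parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The vertices of a hypergraphic polytope are the acyclic orientations of a hypergraph, and a Hamiltonian cycle in its 1-skeleton is a Gray code for them. Which graphs admit such a code is a question going back to Savage, Squire, and West in 1993, who found a parity obstruction. We prove that parity is the only obstruction for all planar graphs on $n$ nodes with maximum degree at most $\varepsilon n$, and likewise in every proper minor-closed class. In fact we determine the length of a longest cycle exactly. For large hypergraphs with bounded degrees and hyperedge sizes, we show that a non-bipartite skeleton is always Hamiltonian, and that parity decides the bipartite case when the treewidth is at most $\varepsilon n$. Finally, we prove that deciding whether a graphical zonotope is Hamiltonian is $\mathsf{C_=P}$-hard. Hence no characterization lies in the polynomial hierarchy, unless that hierarchy collapses.
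\end{abstract}

\maketitle

\section{Introduction}

When the members of a combinatorial family are the vertices of a polytope, the edges of the polytope say which members are close to each other. One may then ask to visit every member exactly once, moving along edges and returning to the start. For the cube and the permutahedron this is done by the reflected Gray code and by the Steinhaus--Johnson--Trotter listing. Both polytopes are Minkowski sums of standard simplices, that is, hypergraphic polytopes $P_G$. Benedetti, Bergeron, and Machacek~\cite{BBM} described all faces of $P_G$ by acyclic orientations, and used the 1-skeleton to decide when $P_G$ is simple. Their description turns the question above into one about listing the acyclic orientations of a hypergraph $G$.

For graphs this problem was first studied by Savage, Squire, and West~\cite{SSW}. The skeleton is then bipartite, so a Hamiltonian cycle can only exist if the two color classes have equal size. They used this to rule out even cycles, even wheels and even ladders, and they constructed Gray codes for the odd members of these families and for chordal graphs. The difference between the class sizes was studied further in~\cite{EL,KL}. Pruesse and Ruskey~\cite{PR} showed that the prism over the skeleton is always Hamiltonian. The classification problem was recently taken up again by M\"uhlherr and Poullot~\cite{MuP}.

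The construction for chordal graphs has been extended to supersolvable arrangements~\cite{BCMMM,KSSW} and, for Hamiltonian paths, to hypergraphs with a suitable elimination order~\cite{CHMMM}. Graph associahedra are Hamiltonian as well~\cite{MP}. These proofs rely on a recursive structure that a grid or a typical planar graph does not have. Moreover, equal class sizes are not enough in two neighboring settings: general hyperplane arrangements~\cite{BCMMM}, and graphs in which some edges are already oriented~\cite{Na}. We show that they are enough for broad classes of graphs and hypergraphs.

In Section~\ref{S:cycles} we prove a general criterion, Theorem~\ref{thm:main}. We partition the vertices of $P_G$ into cubes of varying dimensions, cover the small cubes by paths, and repair by a flow the imbalance that these paths create in the large cubes. A theorem of Fink~\cite{Fi} then joins everything into one cycle. The flow uses the idea of canonical paths of Jerrum and Sinclair~\cite{JS}. That high dimension can force a Hamiltonian cycle was also shown, by other means, for Cartesian products of regular graphs by Geisler~\cite{Ge}.

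In Section~\ref{S:families} we apply the criterion to hypergraphs of bounded degree (Theorem~\ref{thm:bounded}) and to graphs excluding a minor (Theorem~\ref{thm:minor}). For example, the acyclic orientations of a planar graph with an odd number of edges have a cyclic Gray code as soon as no node is adjacent to more than a fixed small fraction of the non-isolated nodes. We then show that the classification problem for arbitrary graphs is $\mathsf{C_=P}$-hard (Theorem~\ref{thm:hard}). We do not decide whether parity is the only obstruction for every graph, and we make no attempt to obtain good constants.

\section{Long Cycles in Hypergraphic Polytopes}\label{S:cycles}

\subsection{Hypergraphs and flips}

A \emph{hypergraph} $G$ on an $n$-element set $V$ is a collection of subsets of $V$ of size at least two. We call the elements of $V$ \emph{nodes}, and keep the word vertex for the polytope
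\[P_G=\sum_{U\in G}\operatorname{conv}\{e_u : u\in U\}.\]
We write $\Gamma(G)$ for the 1-skeleton of $P_G$ and $f_0(G)$ for its number of vertices. For $Z\subseteq G$ we put $\|Z\|=\prod_{U\in Z}|U|$. Logarithms are to base $2$, so $|Z|\le\log\|Z\|$.

A linear order $\pi$ of $V$ assigns to each hyperedge $U$ a \emph{head} $\O_\pi(U)$, its first node. The functions $\O_\pi$ are the acyclic orientations of $G$ whose heads are single nodes, and we call them simply \emph{orientations}. By~\cite[Section 2]{BBM} they are in bijection with the vertices of $P_G$. The normal cone of $\O$ is the union of the braid chambers of the orders $\pi$ with $\O_\pi=\O$.

Suppose that $a$ immediately precedes $c$ in $\pi$, and swap them. The hyperedges that contain $c$ and have head $a$ receive the head $c$, and nothing else changes. If there is such a hyperedge, we call the swap a \emph{flip}. By the description of the normal cones, two orientations are adjacent in $\Gamma(G)$ exactly when they differ by a flip. In particular, all degrees in $\Gamma(G)$ are at most $n^2$.

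\begin{lemma}\label{lem:sort}
Let $Z\subseteq G$. The orientations that agree with a given one outside $Z$ induce a connected subgraph of $\Gamma(G)$ with at most $\|Z\|$ vertices.
\end{lemma}

\begin{proof}
We can pass from $\pi$ to $\pi'$ by swapping only pairs on which the two orders disagree. A hyperedge with the same head in both orders keeps this head throughout.
\end{proof}

\begin{definition}[Imbalance]
If $\Gamma(G)$ is bipartite, the \emph{imbalance} $\sigma(G)$ is the absolute difference between the sizes of its color classes. No cycle has more than $f_0(G)-\sigma(G)$ vertices.
\end{definition}

\begin{example}\label{ex:odd}
If $G$ is a graph, a flip reverses one edge, so $\Gamma(G)$ is bipartite. If the number of edges is odd, reversing all of them exchanges the classes, and $\sigma(G)=0$. If $G$ is a $4$-cycle, then $P_G$ is the rhombic dodecahedron, with $f_0(G)=14$ and $\sigma(G)=2$.
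\end{example}

Three consecutive nodes of a linear order can be taken through their six arrangements, and back, by six swaps.

\begin{definition}[Odd triple]
Three nodes form an \emph{odd triple} if they are consecutive in some linear order for which an odd number of these six swaps are flips. Let $W$ be the union of the triple and of the hyperedges containing at least two of its nodes. The \emph{range} of the triple is the set of hyperedges meeting $W$.
\end{definition}

\begin{lemma}\label{lem:odd}
If $\Gamma(G)$ is not bipartite, then $G$ has an odd triple. If $Z$ is the range of an odd triple, then none of the subgraphs in Lemma~\ref{lem:sort} is bipartite.
\end{lemma}

\begin{proof}
The cycle space of the skeleton of the permutahedron is generated by its square and hexagonal faces. Whether swapping $a$ and $c$ is a flip depends only on the set of nodes before them, so every square contains an even number of flips. Suppose that every hexagon does too. Then the linear orders can be $2$-colored so that the color changes exactly at the flips. Orders giving the same orientation are joined by swaps that are not flips, as in the proof of Lemma~\ref{lem:sort}. We obtain a proper $2$-coloring of $\Gamma(G)$.

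For the second claim, take any linear order and move $W$ to the front, arranged as in an order witnessing that the triple is odd. Only heads in $Z$ change. Whether a swap within the triple is a flip depends only on the order of $W$. Hence the six swaps give a closed walk of odd length.
\end{proof}

\subsection{Switches and cubes}

\begin{definition}[Switch]
Let $u\ne v$ be nodes, and let $E$ be the set of hyperedges meeting $\{u,v\}$. We call $E$ a \emph{switch} with nodes $u,v$ in either of the following cases.
\begin{enumerate}
\item[(I)] Some hyperedge contains both $u$ and $v$. The switch is \emph{open} in $\O$ if every member of $E$ has its head in $\{u,v\}$. The hyperedges containing both nodes then have a common head, and \emph{toggling} replaces it by the other node.
\item[(II)] All members of $E$ have size two, and $u$ and $v$ have the same nonempty set of neighbors. Draw each edge as an arc leaving its head. The switch is \emph{open} in $\O$ if exactly one arc $w\to v$ enters $v$, and no arc other than possibly $w\to u$ enters $u$. \emph{Toggling} reverses the edge $\{w,u\}$.
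\end{enumerate}
The switch is a \emph{$b$-switch} if $\|E\|\le b$. Its \emph{pattern} in $\O$ is the restriction of $\O$ to $E$.
\end{definition}

The \emph{height} of an open switch is $0$. The height of a closed switch of kind (I) is the number of its hyperedges with head outside $\{u,v\}$. The height of a closed switch of kind (II) is one more than the number of arcs entering $u$ or $v$. A $b$-switch has at most $b$ patterns, and its height is at most $b$.

\begin{lemma}\label{lem:switch}
Let $E_1,\dots,E_N$ be pairwise disjoint switches and let $\O$ be an orientation.
\begin{enumerate}
\item[(a)] Toggling an open switch gives a neighbor of $\O$ in $\Gamma(G)$.
\item[(b)] If $E_i$ is closed, then $\O$ has a neighbor that agrees with $\O$ outside $E_i$ and in which $E_i$ has smaller height. We call this step a \emph{descent} at $E_i$.
\item[(c)] Let $\O\O'$ be an edge. All switches open in $\O$, with at most one exception, have the same pattern in $\O'$. Toggling any such switch in both $\O$ and $\O'$ gives another edge.
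\end{enumerate}
\end{lemma}

\begin{proof}
Write $\O=\O_\pi$, and let $u,v$ be the nodes of the switch in question.

(a) For kind (I), moving $u$ and $v$ to the front, in their present order, changes no head. Swapping them is then the toggle. For kind (II), $w$ is the first of the neighbors of $u$. Placing $u$ just before or just after $w$ gives the two patterns.

(b) Move $u$ and $v$ to the front by successive swaps, never swapping them with each other. If a flip occurs, the first one is a descent. If none occurs, the switch has kind (II) and no arc enters $u$ or $v$. Then put $u$ first, and swap $v$ past the first of its neighbors. This flip opens the switch.

(c) Choose $\pi$ so that the edge comes from swapping $a$ and $c$. Suppose that an open switch changes its pattern. For kind (I), one of its hyperedges has head $a$. For kind (II), it contains the edge $\{a,c\}$. In both cases $a$ or $c$ is a node of the switch. Every hyperedge that changes then lies in this switch, and no other switch is affected.

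If a switch keeps its pattern, then $a,c\notin\{u,v\}$. Its two toggled patterns are obtained by putting $u,v$ at the front in either order for kind (I), and by putting $u$ at the front or just after $v$ for kind (II). These moves keep $a$ and $c$ consecutive, and they can be made before and after the swap.
\end{proof}

From now on we fix pairwise disjoint $b$-switches $E_1,\dots,E_N$. Their toggles commute. So if $D$ switches are open in $\O$, toggling them generates a copy $Q(\O)$ of the $D$-dimensional hypercube in $\Gamma(G)$. We call these subgraphs the \emph{cubes}. They partition the vertex set, and they are induced subgraphs by Lemma~\ref{lem:switch}(c).

Let $Y\subseteq G$ be such that each switch is contained in $Y$ or disjoint from it. Two cubes are \emph{$Y$-related} if they contain orientations that agree outside $Y$. A cube is determined by the heads outside the switches and by the pattern of each switch up to toggling. Hence this is an equivalence relation whose classes have at most $\|Y\|$ members.

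Choose an integer $d=d(b)\ge48$ such that
\begin{equation}\label{eq:d}
4b(D+2)+11\le 2^{D/2-1}\qquad\text{for all } D\ge d.
\end{equation}
A cube is \emph{large} if its dimension is at least $d$, and \emph{small} otherwise. We need two facts about hypercubes. The first is due to Fink.

\begin{theorem}[\cite{Fi}]\label{thm:fink}
Let $D\ge2$. For every partition of the vertices of the $D$-dimensional hypercube into pairs, there is a perfect matching of the hypercube whose edges, together with the pairs, form a single cycle.
\end{theorem}

\begin{lemma}\label{lem:cube}
Let $D\ge48$. Let $T$ be a set of at most $2^{D/2}$ vertices of the $D$-dimensional hypercube, at pairwise distance at least $3$, with equally many of each color. Then the hypercube with $T$ removed has a perfect matching.
\end{lemma}

\begin{proof}
Suppose not. By Hall's theorem there is a set $X$ of one color, disjoint from $T$, whose set of neighbors $X^*$ satisfies $|X^*\setminus T|<|X|$. The vertices of the other color outside $X^*\cup T$ form a second set with this property. Since $|X^*|\ge|X|$, the two sets have total size at most $2^{D-1}$. So we may assume $|X|\le2^{D-2}$.

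Put $S=X\cup X^*$ and $k=|X^*|-|X|$. No vertex has two neighbors in $T$, so
\[k<|X^*\cap T|\le\min(|X|,2^{D/2}).\]
Thus $3k<|S|<\frac34\,2^D$. Exactly $Dk$ edges leave $S$, and the edge-isoperimetric inequality~\cite{Ha} gives
\[Dk\ge|S|\,(D-\log|S|).\]
With $|S|>3k$ this yields $|S|>2^{2D/3}$. Since $D-\log|S|>0.4$, it then yields $D\,2^{D/2}>0.4\cdot2^{2D/3}$, which is false for $D\ge48$.
\end{proof}

\subsection{Covering the small cubes}

Let $L$ be the set of vertices lying in small cubes.

\begin{lemma}\label{lem:cover}
Suppose that $N$ is large enough in terms of $b$. Then $\Gamma(G)$ contains a family of disjoint paths with the following properties.
\begin{enumerate}
\item[(a)] The ends of the paths lie in distinct cubes of dimension $d$.
\item[(b)] If $\Gamma(G)$ is not bipartite, the interior vertices are exactly those of $L$.
\item[(c)] If $\Gamma(G)$ is bipartite, the interior vertices are all but $\sigma(G)$ of the vertices of $L$, and there are equally many ends of each color.
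\end{enumerate}
\end{lemma}

\begin{proof}
Put $d_0=d$, and for $1\le s\le b$ put $m_s=6b^22^d\,d_{s-1}$ and $d_s=d_{s-1}+m_s$. We assume $N\ge d_b$. Let $n_s(\O)$ be the number of switches of height at most $s$ in $\O$.

For $\O\in L$ we have $n_0(\O)<d_0$ and $n_b(\O)\ge d_b$. Call the least $s$ with $n_s(\O)\ge d_s$ the \emph{type} of $\O$. At least $m_s$ switches have height exactly $s$. Choose $m_s$ of them and a descent at each, and let $\O$ send weight $1/m_s$ to each resulting neighbor.

Suppose that $\O'$ receives weight from a vertex of type $s$. Then $n_{s-1}(\O')\le d_{s-1}$, and the switch that was used has height at most $s-1$ in $\O'$. The sender is determined by this switch and its former pattern, so $\O'$ has at most $b\,d_{s-1}$ senders of type $s$. Summing over $s$, no vertex receives more than $2^{-d}/6$. Also, every receiving vertex lies in $L$ or in a cube of dimension exactly $d$.

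Call the vertices of $L$ and the cubes of dimension $d$ \emph{targets}. Each vertex of $L$ sends weight $1$, and each target receives at most $1/6$. By Hall's theorem we can give each vertex of $L$ six of the targets to which it sends weight, with no target given twice. Each vertex now \emph{keeps} two of its six targets, choosing two cubes of dimension $d$ whenever it can.

If $\Gamma(G)$ is not bipartite, put $L_0=L$. Otherwise let black be a largest color class and write $\sigma=\sigma(G)$. Let $L'$ be the set of vertices that keep a target in $L$. Each of them was given at least five targets in $L$, so $|L'|\le|L|/5$. Cubes of positive dimension have equally many vertices of each color, and cubes of dimension $0$ lie in $L'$. Hence $\sigma\le|L|/5$, and $L$ has $(|L|+\sigma)/2$ black vertices. At least
\[\frac{|L|+\sigma}{2}-\frac{2|L|}{5}\ge\sigma\]
of these are not kept targets. Remove $\sigma$ of them from $L$, and call the remaining set $L_0$. It has equally many vertices of each color.

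Go through $L_0$ in order of decreasing total height of the switches. When we reach $\O$, it has received at most one edge, from the vertex that keeps it. Add descents from $\O$ to one or both of its kept targets, so that its degree becomes two. No cycle is formed, since its vertex of least total height would have received two edges. We obtain paths satisfying (a) whose set of interior vertices is $L_0$. In the bipartite case, counting their edges from each color class shows that there are equally many ends of each color.
\end{proof}

\subsection{Balancing the large cubes}

Let $T_0$ be the set of ends in Lemma~\ref{lem:cover}. A cube cannot be traversed if it is entered only once, so we must add edges between large cubes. This is where we need an assumption on $G$. For $X\subseteq V$, let $G|_X$ be the set of hyperedges contained in $X$.

\begin{definition}[Splitting]
Let $(A_1,\dots,A_k)$ be a set composition of $V$. A hyperedge is \emph{crossing} if it lies in no part. The composition is a \emph{$t$-splitting} if the set $Z$ of crossing hyperedges satisfies $\|Z\|\le t$, and $\|G|_{A_j}\|\le t$ for every $j$.
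\end{definition}

For $t\ge2$ we consider two situations.
\begin{enumerate}
\item[{\bf (A)}] The graph $\Gamma(G)$ is bipartite, and $G$ has a $t$-splitting with set of crossing hyperedges $Z$.
\item[{\bf (B)}] All of $E_1,\dots,E_N$ have kind (I), and $G$ has an odd triple whose range $Z$ satisfies $\|Z\|\le t$.
\end{enumerate}
In this subsection we assume that one of them holds, that the switches are disjoint from $Z$, and that $N/\log(tn)$ is large enough in terms of $b$.

In situation (A) we use the following notation. Each switch lies in a single $G|_{A_j}$, and each $G|_{A_j}$ contains at most $\log t$ switches. Let $Z_j$ be the set of hyperedges for which $A_j$ is the first part that they meet, so $\|Z_j\|\le t^2$. Let $\Phi$ be the set of orientations in which, for every $j$, the heads of $Z_j$ lie in $A_j$. These are the orientations given by the orders that list $A_1,\dots,A_k$ one after the other. The heads of $Z_j$ then depend only on the order of $A_j$. Thus $\Phi$ is the product of its restrictions to $Z_1,\dots,Z_k$. It is a union of cubes, and its set of cubes is a product in the same way. Descents do not leave $\Phi$, so we can fix $\O^*\in\Phi$ in which all switches are open.

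Choose a proper coloring $\chi$ of each large cube by $\pm1$. In situation (A), take the restriction of one coloring of $\Gamma(G)$. For a vertex $\O$ of a large cube put
\[[\O]=\chi(\O)\,e_{Q(\O)},\]
where the vectors $e_Q$ form a basis indexed by the large cubes. Let $\beta=\sum_{\O\in T_0}[\O]$. A \emph{link} is an edge $\O\O'$ between two different large cubes, and its \emph{vector} is $[\O]+[\O']$.

Consider a link between cubes whose larger dimension is $D$. Lemma~\ref{lem:switch}(c) gives at least $2^{D-1}$ disjoint \emph{parallel} links between the same cubes. Half of them have the same vector, and the others have the opposite vector.

For real weights on the links, the \emph{load} of a cube is the sum of the absolute weights of the links meeting it.

\begin{lemma}\label{lem:flow}
The vector $\beta$ is a real combination of vectors of links in which every cube has load at most $4b$.
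\end{lemma}

\begin{proof}
Regard each term of $\beta$ as a unit of mass, carrying a sign, placed on a cube. Modulo $\mu$ times the vector of a link from $Q$ to $Q'$, a term $\pm\mu e_Q$ equals a term $\pm\mu e_{Q'}$. So we may move mass along paths of links. A cube on such a path is charged a load of at most twice the mass moved. Our aim is to make the signed total vanish. In all bounds below, masses are added without their signs.

\medskip\noindent{\bf Spreading the mass.}
Put $h=\lfloor N/(4b)\rfloor$. We claim that, for $j=d,\dots,h$ in turn, all the mass can be put on cubes of dimension $j$, with at most $\lambda_j=2^{d-j}$ on each. For $j=d$ this is Lemma~\ref{lem:cover}(a).

Given the claim for $j<h$, divide the mass on each cube equally among its $N-j$ closed switches. Move the share of $E_i$ by descents at $E_i$ until $E_i$ is open. This path stays in one class of $E_i$-related cubes, and the class has at most $b$ members. Therefore a cube of dimension $j$ is visited by mass at most $b\lambda_j$, and a cube of dimension $j+1$ receives at most
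\[\frac{(j+1)\,b\,\lambda_j}{N-j}\le\frac{\lambda_j}{2}.\]
This proves the claim, at a total load of at most $3b$ per cube. Put $\lambda=\lambda_h$. By our assumption on $N$,
\begin{equation}\label{eq:lambda}
4n\,t^{d+3}\lambda\le1\qquad\text{and}\qquad h\ge d+d\log t.
\end{equation}

\medskip\noindent{\bf Situation (B).}
Take a vertex $\O$ in a cube carrying mass. By Lemmas~\ref{lem:sort} and~\ref{lem:odd}, it lies on a closed walk of odd length at most $2t$ along which only heads in $Z$ change. The edges of this walk are links, and the alternating sum of their vectors is $2[\O]$. A multiple of this sum cancels the mass on $Q(\O)$. Each cube meets the walks of at most $t$ cubes, namely those $Z$-related to it. The added load is at most $t^2\lambda\le1$.

\medskip\noindent{\bf Situation (A).}
Now the vector of a link is $\pm(e_Q-e_{Q'})$, so mass keeps its sign as it moves. Call $j$ \emph{reserved} if $G|_{A_j}$ contains one of $E_1,\dots,E_d$. Let $Y$ be the union of $Z$ and the sets $G|_{A_j}$ with $j$ reserved. Then $\|Y\|\le t^{d+1}$, and $Y$ contains at most $d\log t$ switches.

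Take a vertex $\O_\pi$ in a cube carrying mass. List the parts one after the other, ordering the reserved parts as for $\O^*$ and the others as in $\pi$. This gives an orientation in $\Phi$ that agrees with $\O_\pi$ outside $Y$. By Lemma~\ref{lem:sort} we can move the mass to its cube along a path of $Y$-related cubes, and these are large by~\eqref{eq:lambda}. Afterwards every cube carries at most $\lambda'=t^{d+1}\lambda$, and the added load is at most $2\lambda'$.

Next, for each unreserved $j$ in turn, spread the mass of each cube equally over the cubes of $\Phi$ that are $Z_j$-related to it. By Lemma~\ref{lem:sort} this can be done along paths of $Z_j$-related cubes. These are large because $E_1,\dots,E_d$ stay open. Averaging does not increase the largest mass, so each of the at most $n$ rounds adds a load of at most $2t^2\lambda'$. By~\eqref{eq:lambda}, the load added in situation (A) is at most $1$.

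By the product structure of $\Phi$, each of the original units is now spread uniformly over one and the same set of cubes. By Lemma~\ref{lem:cover}(c), half of the units have each sign. The signed total is zero.
\end{proof}

The links must also hold the large cubes together.

\begin{lemma}\label{lem:tree}
There is a set $\T$ of links connecting all large cubes, such that a cube of dimension $D$ meets at most $b(D+1)+1$ of them if $D<N/2$, and at most $b(D+1)+1+n^3$ of them in any case.
\end{lemma}

\begin{proof}
From each large cube of dimension less than $N$, take one descent at its first closed switch. Following these links decreases the total height, and so leads to a cube of dimension $N$. If such a descent at $E_i$ arrives in a cube of dimension $D$, then $E_1,\dots,E_{i-1}$ are open there, so $i\le D+1$. Hence at most $b(D+1)$ of these links arrive in that cube.

In addition, take one link for each adjacent pair of cubes of dimension at least $N/2$. By Lemma~\ref{lem:switch}(c), every link leaving a cube is parallel to one that starts at a fixed vertex of the cube or at one of its $D$ neighbors in the cube. So a cube is adjacent to at most $(D+1)n^2\le n^3$ others.

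It remains to join the cubes of dimension $N$ through cubes of dimension at least $N/2$. In situation (B) each switch has just two open patterns. Thus any two cubes of dimension $N$ contain orientations that agree on all switches, and Lemma~\ref{lem:sort} applies. In situation (A), first pass to $\Phi$ by changing only heads in $Z$. Then change the heads of $Z_j$ to those of $\O^*$, one $j$ at a time. Along the paths of Lemma~\ref{lem:sort}, at most $\log t\le N/2$ switches are closed at any moment.
\end{proof}

\begin{lemma}\label{lem:links}
There is a set of pairwise disjoint links, avoiding $T_0$ and connecting all large cubes, with the following property. In each large cube, the ends of these links together with the points of $T_0$ satisfy the hypotheses of Lemma~\ref{lem:cube}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:flow}, and by passing to parallel links where necessary, we can write $-\beta$ as a nonnegative combination of vectors of links with loads at most $4b$. Form an auxiliary graph whose vertices are the color classes $Q^+$ and $Q^-$ of the large cubes. Its edges are the links, and one \emph{inner} edge $Q^+Q^-$ for each $Q$.

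The weighted degrees of $Q^+$ and $Q^-$ differ by the integer $-\beta_Q$. Give the inner edge a weight in $[0,1)$ that makes both degrees integers, and call them $g(Q^+)$ and $g(Q^-)$. Then
\[g(Q^+)-g(Q^-)=-\beta_Q,\qquad g(Q^+)+g(Q^-)\le4b+2.\]
The sum of all values of $g$ is even, because $|T_0|$ is even.

Lift the weights to the bipartite double cover of the auxiliary graph. By integrality of flows, the same degrees are attained there by nonnegative integer weights. Projecting back gives a multigraph with degrees $2g$.

Let $R$ consist of all inner edges and, for each link of $\T$, two parallel links with opposite vectors. Then $R$ is connected and spanning, and it has equal degrees at $Q^+$ and $Q^-$. Add two copies of $R$ to our multigraph. The result is connected, has even degrees, and has an even number of edges. Taking every second edge of an Euler tour gives a multigraph with degrees $g+\deg_R$. Add one more copy of $R$ and discard all inner edges.

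We now have a multiset of links that connects all large cubes and whose vectors sum to $-\beta$. So in each large cube, their ends and the points of $T_0$ are equally divided between the colors. In a cube $Q$ of dimension $D$, the number of these points is at most $4b+7+4\deg_\T(Q)$. This is at most $2^{D/2}$ by Lemma~\ref{lem:tree}, by~\eqref{eq:d}, and since $4n^3\le2^{N/4-1}$.

Finally, treat the links one at a time. Replace each by a parallel link with the same vector whose ends are at distance at least $3$, within their cubes, from $T_0$ and from all ends placed before. If $D$ is the larger of the two dimensions, there are at least $2^{D-2}$ candidates. At most $2\cdot2^{D/2}D^2<2^{D-2}$ of them are excluded.
\end{proof}

\subsection{Main Theorem}

\begin{theorem}\label{thm:main}
For every $b$ there is a constant $K$ with the following property. Let $t\ge2$, and let $G$ be a hypergraph on $n$ nodes with at least $K\log(tn)$ pairwise disjoint $b$-switches.
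\begin{enumerate}
\item[(A)] If $\Gamma(G)$ is bipartite and $G$ has a $t$-splitting, then a longest cycle of $\Gamma(G)$ has exactly $f_0(G)-\sigma(G)$ vertices.
\item[(B)] If the switches have kind \textup{(I)} and $G$ has an odd triple whose range $Z$ satisfies $\|Z\|\le t$, then $\Gamma(G)$ is Hamiltonian.
\end{enumerate}
\end{theorem}

\begin{proof}
Discard the at most $\log t$ switches that meet $Z$. For large $K$ the preceding lemmas then apply. Let $F$ be the union of the paths of Lemma~\ref{lem:cover}, the links of Lemma~\ref{lem:links}, and the matchings that Lemma~\ref{lem:cube} provides on the unused vertices of the large cubes. Then $F$ is a union of disjoint paths, and their ends are precisely the vertices of the large cubes. It covers all but $\sigma(G)$ vertices in case (A), and all vertices in case (B).

Add to $F$ a perfect matching $M_Q$ of each large cube $Q$. We obtain a union of disjoint cycles, where a doubled edge counts as a cycle. Each of them meets a large cube. Choose the matchings so that the number of cycles is as small as possible.

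Suppose that a large cube $Q$ meets two of the cycles. Removing $M_Q$ breaks the cycles through $Q$ into paths, and these paths pair up the vertices of $Q$. By Theorem~\ref{thm:fink}, some perfect matching of $Q$ closes them into a single cycle. This contradicts our choice.

So each large cube lies on one cycle. The links belong to $F$ and connect all large cubes, so there is only one cycle. In case (A) no cycle can be longer.
\end{proof}

\section{Hamiltonian Polytopes}\label{S:families}

We now turn to families in which switches and splittings are easy to find. Isolated nodes do not affect $P_G$, and in this section we assume that there are none.

\subsection{Hypergraphs of bounded degree}

The \emph{underlying graph} of $G$ joins two nodes when they lie in a common hyperedge. Distances and treewidth refer to this graph.

\begin{theorem}\label{thm:bounded}
For every $\Delta\ge2$ there is $\varepsilon>0$ with the following property. Let $G$ be a hypergraph on $n\ge1/\varepsilon$ nodes in which each node lies in at most $\Delta$ hyperedges and each hyperedge has at most $\Delta$ nodes.
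\begin{enumerate}
\item[(a)] If $\Gamma(G)$ is not bipartite, then it is Hamiltonian.
\item[(b)] If $\Gamma(G)$ is bipartite and $G$ has treewidth at most $\varepsilon n$, then a longest cycle of $\Gamma(G)$ has $f_0(G)-\sigma(G)$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
A ball of radius $3$ has at most $\Delta^6$ nodes. So we can greedily choose at least $n/\Delta^6$ nodes at pairwise distance at least $4$. Pairing each with a neighbor gives pairwise disjoint $b$-switches of kind (I), with $b=\Delta^{2\Delta}$.

For (a), Lemma~\ref{lem:odd} gives an odd triple. Its range has at most $3\Delta^3$ hyperedges, so Theorem~\ref{thm:main}(B) applies when $n$ is large.

For (b), put $\delta=\sqrt\varepsilon$ and take a rooted tree decomposition with bags of size at most $2\varepsilon n$. Choose a lowest bag whose subtree covers more than $\delta n$ nodes. Put the bag into a set $X$, discard the nodes covered by the subtree, and repeat. This stops after at most $1/\delta$ steps. Thus $|X|\le2\delta n$, and removing $X$ leaves components with at most $\delta n$ nodes. These components and the singletons of $X$ form a $t$-splitting with $\log t=2\delta n\Delta\log\Delta$. For small $\varepsilon$ we have $K\log(tn)\le n/\Delta^6$, and Theorem~\ref{thm:main}(A) applies.
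\end{proof}

\begin{example}
Suppose that $G$ is \emph{linear}, meaning that two hyperedges share at most one node, and that some hyperedge has at least three nodes. Three of its nodes, placed first, give exactly three flips, so $\Gamma(G)$ contains a triangle. Hence for each $\Delta$, all but finitely many linear hypergraphs with degrees and hyperedge sizes at most $\Delta$, other than graphs, have a Hamiltonian skeleton.
\end{example}

\subsection{Graphs excluding a minor}

Here the degrees are unbounded, and we use switches of both kinds.

\begin{theorem}\label{thm:minor}
For every $r$ there is $\varepsilon>0$ with the following property. If $G$ is a graph on $n$ nodes with no $K_r$ minor and with maximum degree at most $\varepsilon n$, then a longest cycle of $\Gamma(G)$ has $f_0(G)-\sigma(G)$ vertices. In particular, $\Gamma(G)$ is Hamiltonian if and only if $\sigma(G)=0$.
\end{theorem}

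\begin{proof}
Note that $n\ge1/\varepsilon$. There is a constant $c=c(r)$ such that a graph with no $K_r$ minor, $p\ge2$ nodes and maximum degree $q$ has two properties. It has at most $cp$ edges~\cite{Ma}. Its nodes can be divided into two sets of size at least $p/3$ with at most $c\sqrt{pq}$ edges between them~\cite[Theorem 1.6]{CS}; see also~\cite{JLS}.

Put $\delta=\varepsilon^{1/4}$. Starting from $V$, keep dividing parts that have more than $\delta n$ nodes. All final parts have at least $\delta n/3$ nodes, so there are at most $3/\delta$ divisions. Each cuts at most $c\delta^2n$ edges. We obtain a $t$-splitting with $\log t=3c\delta n$. By Theorem~\ref{thm:main}(A), it now suffices to find $\gamma n$ pairwise disjoint $b$-switches, where $\gamma>0$ and $b$ depend only on $r$.

For a constant $\Delta$, let $X$ be the set of nodes of degree greater than $\Delta$, so $|X|\le2cn/\Delta$. Let $Y$ be the set of nodes outside $X$ all of whose neighbors lie in $X$. We recall the standard bound on the number of their neighborhoods. Go through $Y$. Whenever the current node has two nonadjacent neighbors, contract it into one of them. Each contraction adds an edge inside $X$, so this happens at most $c|X|$ times. The neighborhoods of the other nodes of $Y$ are cliques of the resulting graph on $X$. This graph is $2c$-degenerate, so it has at most $4^c|X|$ nonempty cliques. We can therefore choose $\Delta=\Delta(r)$ so that $|X|\le n/4$ and the nodes of $Y$ have at most $n/8$ distinct neighborhoods. Put $b=4^\Delta$.

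If $|Y|\ge n/4$, then $Y$ contains at least $n/16$ disjoint pairs of nodes with equal neighborhoods. Since $Y$ is independent, they give pairwise disjoint $b$-switches of kind (II).

Otherwise $V\setminus(X\cup Y)$ has at least $n/2$ nodes. It induces a graph with maximum degree at most $\Delta$ and no isolated nodes. In this graph choose at least $n/(2(\Delta+1)^3)$ nodes at pairwise distance at least $4$, and pair each with a neighbor. No edge of $G$ meets two of the pairs, so we obtain pairwise disjoint $b$-switches of kind (I).
\end{proof}

With Example~\ref{ex:odd} this gives Gray codes under a condition that is immediate to check.

\begin{corollary}
If a graph as in Theorem~\ref{thm:minor} has an odd number of edges, then its acyclic orientations can be listed cyclically so that consecutive ones differ in a single arc.
\end{corollary}

\begin{example}
With finitely many exceptions, the corollary applies to the $p\times q$ grids with $p+q$ odd, and to all cubic planar graphs on $n\equiv2\pmod4$ nodes.
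\end{example}

\subsection{Sparse graphs and complexity}

\begin{proposition}\label{prop:sparse}
There is $\varepsilon>0$ with the following property. If $G$ is a graph on $n\ge1/\varepsilon$ nodes, with minimum degree at least $2$ and at most $(1+\varepsilon)n$ edges, then a longest cycle of $\Gamma(G)$ has $f_0(G)-\sigma(G)$ vertices.
\end{proposition}

\begin{proof}
We have $\sum_v(\deg v-2)\le2\varepsilon n$, so at most $6\varepsilon n$ edges meet a node of degree at least $3$. Make these nodes singleton parts. The other nodes induce paths and cycles, which we cut into segments of at most $\lceil\sqrt n\,\rceil$ nodes. This gives a $t$-splitting with $\log t=6\varepsilon n+2\sqrt n$.

At least $n/2$ edges have both ends of degree $2$. Each defines an $8$-switch of kind (I), which meets at most four of the others. So there are at least $n/10$ pairwise disjoint $8$-switches, and Theorem~\ref{thm:main}(A) applies for small $\varepsilon$.
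\end{proof}

The class $\mathsf{C_=P}$ consists of the problems that ask whether two $\#\mathsf P$ functions take equal values. Deciding whether a Boolean circuit accepts exactly half of its inputs is complete for this class~\cite{Wa}. If a $\mathsf{C_=P}$-hard problem lies in the polynomial hierarchy, then the hierarchy collapses~\cite{TO}. For the related sign imbalance of linear extensions, hardness was proved by Soukup~\cite{So}.

\begin{theorem}\label{thm:hard}
Given a graph $G$, deciding whether $\Gamma(G)$ is Hamiltonian is $\mathsf{C_=P}$-hard under polynomial-time many-one reductions. For the graphs of Proposition~\ref{prop:sparse} the problem is $\mathsf{C_=P}$-complete.
\end{theorem}

\begin{proof}
For these graphs the question is whether $\sigma(G)=0$, which is in $\mathsf{C_=P}$. Given a circuit, we construct such a graph with $\sigma(G)=0$ exactly when the circuit accepts half of its inputs.

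\medskip\noindent{\bf Plain edges.}
We first allow two sorts of edges, \emph{signed} and \emph{plain}. Each signed edge has a reference direction. The sign of an acyclic orientation is $-1$ raised to the number of signed edges that oppose their reference direction. Let $\omega$ be the sum of these signs. If all edges are signed, then $|\omega|=\sigma$.

A plain edge $ac$ may be replaced by a signed edge together with a new signed path of odd length $\ell\ge3$, both with reference direction from $a$ to $c$. This does not change $\omega$. Indeed, fix an acyclic orientation of the old graph. It extends to all orientations of the path except the one that forms a directed cycle with $ac$. The signs of all $2^\ell$ orientations of the path sum to zero. So the path contributes $+1$ if $a\to c$ and $-1$ if $c\to a$, which cancels the sign of the edge.

\medskip\noindent{\bf Test nodes.}
Start with a complete graph of plain edges on a set $B$. Its acyclic orientations are the linear orders of $B$. Put $s(c,a)=1$ if $c$ precedes $a$, and $s(c,a)=-1$ otherwise.

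For $a\in B$ and a nonempty set $C\subseteq B\setminus\{a\}$, we may add a \emph{test node} $v$. It has a signed edge with reference direction $v\to a$, and plain edges to the nodes of $C$. The order of $C\cup\{a\}$ leaves $|C|+2$ gaps for $v$. The gaps before $a$ count $+1$ and the others count $-1$, for a total of
\[\sum_{c\in C}s(c,a).\]
Given the order of $B$, different test nodes are placed independently. So $\omega$ is the sum, over all linear orders of $B$, of the product of these factors.

Two test nodes with $C=\{c,c'\}$ contribute $0$ if $a$ lies between $c$ and $c'$, and $4$ otherwise. With four test nodes we can therefore prescribe which of three nodes lies in the middle, at the cost of a constant factor.

\medskip\noindent{\bf The circuit.}
We may assume that the circuit consists of AND gates with two inputs, and that any wire may be negated. Introduce a variable for each input, two variables $g,g'$ for each gate, and one further variable $z$. Let $M$ be the number of variables.

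The set $B$ consists of a node $o$ and, for each variable, seven positive and seven negative nodes. We require $o$ to lie between each positive and each negative node of the same variable. In the surviving orders, $s(\cdot,o)$ takes a value $s_x$ on the positive nodes of a variable $x$, and the value $-s_x$ on its negative nodes. Every choice of the signs $s_x$ comes from exactly $((7M)!)^2$ orders. A test node with $a=o$ can now contribute any nonzero linear form in the $s_x$ with integer coefficients of absolute value at most $7$.

Read a sign as true when it equals $s_z$. For a gate with output variable $g$ whose input wires carry the signs $p$ and $q$, put
\[\psi=p+q-2s_g-s_{g'}-s_z\in\{0,\pm2,\pm4,\pm6\}.\]
Given $p$, $q$ and $s_z$, the equation $\psi=0$ has exactly one solution $(s_g,s_{g'})$. In it, $s_g$ is true exactly when $p$ and $q$ are both true. Six test nodes contribute
\[\prod_{j\in\{2,4,6\}}(\psi-js_z)(\psi+js_z),\]
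which is $-48^2$ if $\psi=0$ and vanishes otherwise. Two last test nodes contribute the product of $s_z$ and the sign of the output wire. The cases $s_z=1$ and $s_z=-1$ contribute equally. Hence $\omega$ is a nonzero constant times the number of accepted inputs minus the number of rejected inputs.

Finally, replace all plain edges as above. Use $\ell=3$ for all but one of them. The number of edges minus the number of nodes does not depend on the length of the last path. So a length that is polynomial in the size of the circuit gives a graph satisfying the hypotheses of Proposition~\ref{prop:sparse}.
\end{proof}

Our method needs a splitting in the bipartite case, so it does not reach expanders or dense graphs. Theorem~\ref{thm:hard} leaves room for the following answer to the problem of Savage, Squire, and West, under which that problem would be $\mathsf{C_=P}$-complete for all graphs.

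\begin{question}
Is $\Gamma(G)$ Hamiltonian for every graph $G$ with at least two edges and $\sigma(G)=0$?
\end{question}

\end{document}
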